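# Short Proofs for Generalized Graph Packing Parameterized by Treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $H$-partition of a graph is a family of vertex-disjoint copies of $H$ that covers every vertex. Esmer and Marx [ESA 2025] proved two results on how the complexity of such problems depends on the treewidth $\mathrm{tw}$. We give short, self-contained proofs of both.

- If every vertex is to be covered $c$ times by copies of $K_d$, where $d\ge3$, then the best running time under the pw-SETH is $(c+1)^{\mathrm{tw}}\cdot n^{O(1)}$, whether or not a clique may be repeated.
- If some block of $H$ is not a clique, then the existence of an $H$-partition cannot be decided in time $2^{o(\mathrm{tw}\log\mathrm{tw})}\cdot n^{O(1)}$ under the ETH. Our proof also covers disconnected $H$ and needs only the weaker pw-ETH.

Both lower bounds come from one reduction from 3-SAT. The non-clique block enters only through a count of cycles.

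## 1 Introduction

Many NP-hard problems can be solved in time $f(\mathrm{tw})\cdot n^{O(1)}$, and a large body of work aims to determine the best function $f$. Lokshtanov, Marx and Saurabh showed that $2^{\mathrm{tw}}$ is optimal for triangle partition under the SETH [7]. They also developed a method for proving lower bounds of the form $2^{\Omega(k\log k)}$ [8]. Esmer and Marx [2] extended the result on triangles in two directions.

1. **Covering a vertex several times.** If each vertex may lie in $c$ cliques, the optimal base of the exponent becomes $c+1$.
2. **Patterns other than cliques.** Kirkpatrick and Hell [4] proved that $H$-partition is NP-hard whenever $H$ has a component with at least three vertices. Esmer and Marx showed that a single non-clique block already rules out a single-exponential dependence on treewidth.

The lower bounds in [2], whose proofs are the only ones we know of, use seven gadget constructions and three reductions. They rely on the gadgets of [4] and on hardness theorems for binary CSP and for $k\times k$ Permutation Clique. The superexponential bound also requires an analysis of minimum separators inside blocks. Our proof consists of two gadget lemmas, one reduction and two short applications of it. It uses no earlier hardness result.

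### 1.1 Our Results

A *copy* of $H$ in $G$ is a subgraph isomorphic to $H$, not necessarily induced. A graph is a *block graph* if each of its blocks (maximal 2-connected subgraphs) is a clique. We use the terminology of [2].

**Definition 1.** A *$(c,H)$-multi-packing* of $G$ is a multiset of copies of $H$ that covers every vertex at most $c$ times. It is a *$(c,H)$-multi-partition* if it covers every vertex exactly $c$ times. If no copy is repeated, we speak of a *single-packing* and a *single-partition*. For $c=1$ we simply say *$H$-partition*.

Consider 3-SAT where the input includes a path decomposition of width $p$ of the primal graph, in which two variables are adjacent if they share a clause.

- The *pw-SETH* [5] states that there is no $(2-\varepsilon)^p\cdot n^{O(1)}$ algorithm for any $\varepsilon>0$.
- The *pw-ETH* [6] states that there is no $2^{o(p)}\cdot n^{O(1)}$ algorithm.

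Putting all variables into one bag shows that the ETH fails whenever the pw-ETH does. Lampis and Vasilakis [6] propose the pw-ETH in response to recently announced refutations of the ETH. We therefore state the first theorem for both hypotheses.

**Theorem 2.** *Let $H$ be any graph that is not a block graph. Suppose that the existence of an $H$-partition can be decided in time $2^{o(w\log w)}\cdot n^{O(1)}$ for $n$-vertex graphs given with a path decomposition of width $w$. Then the pw-ETH and the ETH both fail.*

In particular, the conclusion holds if $w$ denotes the treewidth of the input. For cliques we prove matching bounds.

**Theorem 3.** *Let $c\ge1$ and $d\ge3$. Given an $n$-vertex graph with a tree decomposition of width $w$, the maximum sizes of a $(c,K_d)$-single-packing and of a $(c,K_d)$-multi-packing can be computed in time $(c+1)^w\cdot n^{O(1)}$.*

**Theorem 4.** *Let $c\ge1$, $d\ge3$ and $\varepsilon>0$. Suppose that the existence of a $(c,K_d)$-multi-partition, or that of a $(c,K_d)$-single-partition, can be decided in time $(c+1-\varepsilon)^w\cdot n^{O(1)}$ for $n$-vertex graphs given with a path decomposition of width $w$. Then the pw-SETH fails.*

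Theorems 3 and 4 are due to Esmer and Marx, as is the ETH version of Theorem 2, which they prove under the standing assumption that $H$ is connected. They also give a $2^{O(w\log w)}\cdot n^{O(1)}$ dynamic program that matches Theorem 2. We do not revisit that algorithm.

**Sources of the ideas.** The diamond of Section 3.1 for $c=1$, the idea of attaching diamonds to all vertices of a copy of $H$, and padding with the other components of $H$ go back to Kirkpatrick and Hell [4]. From Esmer and Marx [2] we take the versions of these gadgets for $c>1$, the plan of simulating arbitrary relations, the encoding of values by coverage counts, and the encoding of a permutation by one piece of $H$ per cell of a table. Packing several bits into one larger value is standard [5, 7], and so is reading a decomposition as a computation with little memory [3, 6]. The join step in Section 6 is van Rooij's filtering technique [9].

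The simplification comes from the bundles of Lemma 8, the common reduction of Lemma 6, and the cycle count of Lemma 9.

## 2 Technical Overview

### 2.1 Preliminaries

The integer $c$ and the graph $H$ are fixed, and $h=|V(H)|$. Hidden constants may depend on both. We call $(c,H)$ *admissible* if $H$ is connected, $h\ge3$, and either $c=1$ or $H$ is a clique.

The size of a multiset counts multiplicities, and $X+Y$ denotes the sum of two multisets. A multiset *covers* a vertex as many times as it contains it. A collection of copies of $H$ and multisets of vertices is an *exact cover* of a graph if, in total, it covers every vertex exactly $c$ times.

See [1] for the basics of tree decompositions. In particular, every clique is contained in a bag. We write $|\varphi|$ for the size of a formula together with its decomposition. We may assume that bounds on running times are nondecreasing in $w$. Logarithms are to base 2.

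### 2.2 Gadgets

Both lower bounds need to send information across a small separator. The following gadget does this.

**Definition 5.** For $b\ge1$, a *$b$-bit wire* is a graph $W$ with a partition $V(W)=L\cup S\cup R$ such that no edge joins $L$ to $R$. For every $a\in\{0,1\}^b$ it comes with a multiset $\lambda_a$ on $L\cup S$ and a multiset $\rho_a$ on $S\cup R$, both of size divisible by $h$. We require the following.

- **(W1)** For every $a$, the multisets $\lambda_a$ and $\rho_a$, together with some pairwise distinct copies of $H$, form an exact cover of $W$.
- **(W2)** If $\lambda_a$ and $\rho_{a'}$, together with some possibly repeated copies of $H$, form an exact cover of $W$, then $a=a'$.

Thus a value is written on the left and must be read correctly on the right. Between writing and reading, only $S$ has to stay in the bags. Section 3 turns any wire into a reduction.

**Lemma 6.** *Let $(c,H)$ be admissible. Given a $b$-bit wire $W$ and a 3-CNF formula $\varphi$ with a path decomposition of width $p$, one can construct, in time polynomial in $|\varphi|$, $|V(W)|$ and $2^b$, a graph $G$ with a path decomposition of width at most*
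$$|S|\cdot\left\lceil\frac{p+1}{b}\right\rceil+O(|V(W)|)$$
*such that*

1. *if $\varphi$ is satisfiable, then $G$ has a $(c,H)$-single-partition, and*
2. *if $G$ has a $(c,H)$-multi-partition, then $\varphi$ is satisfiable.*

Every single-partition is a multi-partition, so the same graph serves both variants.

### 2.3 The Two Lower Bounds

It remains to find wires that carry many bits per vertex of $S$. For cliques, a set of isolated vertices carries almost $\log(c+1)$ bits per vertex (Section 4). If $H$ is not a block graph, then $O(k)$ vertices carry a permutation of $k$ elements, which is $\Omega(\log k)$ bits per vertex (Section 5).

## 3 Gadgets and the Common Reduction

Throughout this section, $(c,H)$ is admissible.

### 3.1 Diamonds

Fix vertices $r,v$ of $H$ whose distance equals the diameter $\Delta$ of $H$. To join two non-adjacent vertices $u,u'$ by a *diamond*, add $c$ disjoint copies of $H-v$, called *bodies*, and $c-1$ further vertices. These $c-1$ vertices, together with $u$ and $u'$, are the *tips*. Make every tip adjacent to the copies of the neighbors of $v$ in every body. Then any body and any tip together induce a copy of $H$.

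The added vertices are *internal*. They never receive other edges, and $u,u'$ remain non-adjacent.

**Lemma 7.** *Let a graph $G$ contain a diamond joining $u$ and $u'$.*

1. *For every $\mu\in\{0,\dots,c\}$, some set of distinct copies of $H$ in the diamond covers each internal vertex $c$ times, $u$ exactly $\mu$ times, and $u'$ exactly $c-\mu$ times.*
2. *In every $(c,H)$-multi-partition of $G$, the copies that contain an internal vertex lie inside the diamond, and they cover $u$ and $u'$ exactly $c$ times in total.*

*Proof.* For the first part, combine every body with every internal tip. Then combine $\mu$ of the bodies with $u$ and the others with $u'$.

For the second part, it suffices to show that each of the copies in question consists of one body and one tip. Indeed, there are then $c^2$ such copies, and $c(c-1)$ of them use an internal tip. This leaves $c$ for $u$ and $u'$.

Suppose that $H$ is a clique. A copy containing an internal vertex meets some body, because internal tips have neighbors only in bodies. Hence it lies in the union of that body and the tips. The tips are pairwise non-adjacent, so the copy is the whole body plus one tip.

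Suppose that $c=1$. Then there is one body, and the tips are $u$ and $u'$. Let $K$ be the copy that covers the vertex $r$ of the body. A path from $r$ needs at least $\Delta$ edges to reach a tip, and hence at least $\Delta+1$ edges to leave the diamond. As $K$ has diameter $\Delta$, it lies in the diamond and misses exactly one of its $h+1$ vertices. A missed internal vertex would have all its neighbors in $K$ and could not be covered. So $K$ is the body plus one tip. ∎

### 3.2 Bundles

A *bundle* is a nonempty multiset of vertices whose size is divisible by $h$. Given a graph $G$ and a list $\mathcal X$ of bundles, a *solution* of $(G,\mathcal X)$ is an exact cover of $G$ by copies of $H$ and bundles from $\mathcal X$, with repetitions allowed. It is *strict* if no copy of $H$ is repeated; bundles may still be repeated. No solution uses a bundle more than $c$ times.

The next lemma shows that bundles can be simulated by copies of $H$.

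**Lemma 8.** *Suppose we are given $(G,\mathcal X)$, with all bundles of size at most $M$, and a path decomposition of $G$ of width $w$ in which the vertices of each bundle lie in a common bag. In polynomial time one can construct a graph $G^*$ with a path decomposition of width $w+O(M)$ such that*

1. *if $(G,\mathcal X)$ has a strict solution, then $G^*$ has a $(c,H)$-single-partition, and*
2. *if $G^*$ has a $(c,H)$-multi-partition, then $(G,\mathcal X)$ has a solution.*

*Proof.* **Splitting large bundles.** Let $X$ be a bundle with $|X|>h$. Write $X=X_1+X_2+X_3$ with $|X_1|=h-1$ and $|X_2|=2$. Add a set $Y=Y_1\cup Y_2\cup Y_3$ of $h$ new isolated vertices, where $|Y_1|=|Y_3|=1$ and $|Y_2|=h-2\ge1$. Replace $X$ by the four bundles
$$Y,\qquad X_1+Y_1,\qquad X_2+Y_2,\qquad X_3+Y_3 .$$
The vertices of $Y$ are covered exactly $c$ times if and only if, for some $\mu\in\{0,\dots,c\}$, the first bundle is used $c-\mu$ times and each of the others $\mu$ times. On the old vertices this has the same effect as using $X$ exactly $\mu$ times. So the replacement preserves the existence of solutions and of strict solutions.

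The new bundles have sizes $h$, $h$, $h$ and $|X|-h$. By repeating this step we reach an instance $(G',\mathcal X')$ in which all bundles have size $h$.

**Construction of $G^*$.** For each bundle $X=\{x_1,\dots,x_h\}\in\mathcal X'$, add $c$ new disjoint copies of $H$ to $G'$, called the *tiles* of $X$. In each tile, join the $i$-th vertex to $x_i$ by a diamond, for $i=1,\dots,h$.

**Equivalence of the instances.** Take a strict solution of $(G',\mathcal X')$ and keep its copies of $H$. If it uses $X$ exactly $\mu$ times, select $\mu$ tiles of $X$, once each. Apply Lemma 7(1) to the diamonds as follows. At a selected tile, each diamond covers its tile vertex $c-1$ times and its end $x_i$ once. At any other tile, each diamond covers its tile vertex $c$ times and does not cover $x_i$. The result is a single-partition of $G^*$.

Conversely, take a multi-partition of $G^*$. Since $H$ is connected, a copy that avoids the internal vertices of all diamonds either lies in $G'$ or spans a tile. Suppose that $\mu$ copies span a given tile of $X$. By Lemma 7(2), each diamond at this tile covers its tile vertex $c-\mu$ times, and therefore covers its end $x_i$ exactly $\mu$ times. Replace the tile and its diamonds by $\mu$ uses of $X$. Doing so for all tiles gives a solution of $(G',\mathcal X')$.

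**Pathwidth and size.** Each original bundle $X$ gives rise to $O(M)$ new vertices. Their neighbors are among themselves or in $X$. Duplicate a bag that contains $X$, and add these vertices to the duplicate. Use a separate duplicate for each bundle. ∎

### 3.3 Proof of Lemma 6

**From clauses to registers.** For each clause of $\varphi$, fix a bag that contains its variables. Number the clauses $C_1,\dots,C_m$ in the left-to-right order of these bags. Greedily, from left to right, assign each variable to one of $p+1$ one-bit *cells*, so that variables sharing a bag get different cells. Pack the cells into $q=\lceil(p+1)/b\rceil$ *registers* of $b$ bits each.

Consider the following nondeterministic program, started with arbitrary register contents. In step $j$, it guesses values for the variables that first occur in $C_j$ and writes them to their cells. It then checks that the cells of the variables of $C_j$ satisfy $C_j$.

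A variable belongs to every bag between those of its first and last clause, so its cell is not overwritten in the meantime. Hence $\varphi$ is satisfiable if and only if some run passes all checks.

Step $j$ *accesses* the at most three registers that hold variables of $C_j$. A *transition* of step $j$ records the contents of these registers before and after a successful execution of the step. Each step has $2^{O(b)}$ transitions. We conclude that $\varphi$ is satisfiable if and only if one can choose a transition for every step so that the following holds.

> $(\ast)$ If $i<j$ are consecutive accesses to a register, then its content after step $i$ equals its content before step $j$.

**Construction of the instance.** Let $G_0$ be the disjoint union of the following graphs:

- for every step $j$, a set $T_j$ of $h$ isolated vertices;
- for every register and every two consecutive accesses $i<j$ to it, a copy of $W$, which we say *leaves* $i$ and *enters* $j$.

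For every transition of step $j$, create one bundle. It is the sum of

- every vertex of $T_j$, taken $c$ times;
- $\lambda_a$ in each wire leaving $j$, where $a$ is the content of that wire's register after the step;
- $\rho_a$ in each wire entering $j$, where $a$ is the content of that wire's register before the step.

The size of this multiset is divisible by $h$. It is $O(|V(W)|)$, because at most six wires are involved and (W1) bounds all multiplicities by $c$. Let $\mathcal X$ be the list of these bundles.

**Equivalence of the instances.** Suppose that we have transitions satisfying $(\ast)$. Their bundles cover the sets $T_j$ exactly $c$ times. In each wire they contribute $\lambda_a+\rho_a$ for some $a$, so (W1) completes them to a strict solution of $(G_0,\mathcal X)$.

Conversely, take any solution. The vertices of $T_j$ are isolated, and every bundle of step $j$ covers them $c$ times. So the solution uses exactly one bundle of each step, exactly once. As $H$ is connected, a copy that meets a wire lies inside it. Now (W2) shows that the corresponding transitions satisfy $(\ast)$.

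**Pathwidth and size.** Let the bag $B_j$ consist of

- the set $T_j$;
- $L\cup S$ from each wire leaving $j$, and $S\cup R$ from each wire entering $j$;
- $S$ from each wire that leaves a step before $j$ and enters a step after $j$.

No edge of a wire joins $L$ to $R$, so $B_1,\dots,B_m$ is a path decomposition of $G_0$. Each register contributes at most one wire of the last kind, so $|B_j|\le q|S|+6|V(W)|+h$. The vertices of every bundle of step $j$ lie in $B_j$, and there are $m\cdot2^{O(b)}$ bundles in total. Applying Lemma 8 to $(G_0,\mathcal X)$ gives the required graph $G$. ∎

## 4 Lower Bounds for Clique Partitioning

*Proof of Theorem 4.* Let $H=K_d$. We may assume that $\varepsilon<1$. Fix a multiple $\ell$ of $d$ so large that $2(c+1-\varepsilon)^{\ell+d}\le(c+1)^\ell$, and put $b=\lfloor\ell\log(c+1)\rfloor$. Then
$$(c+1-\varepsilon)^{\ell+d}<2^b\le(c+1)^\ell .$$

**Construction of the wire.** Let $W$ consist of $\ell+d$ isolated vertices, all placed in $S$. Assign to the values $a\in\{0,1\}^b$ distinct multisets on the first $\ell$ vertices, with multiplicities at most $c$. Obtain $\lambda_a$ by adding enough of the last $d$ vertices, once each, to make the size divisible by $d$.

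Let $\rho_a$ be the multiset for which $\lambda_a+\rho_a$ contains every vertex exactly $c$ times. Its size $c(\ell+d)-|\lambda_a|$ is also divisible by $d$. Since $W$ contains no copy of $H$ and the multisets $\lambda_a$ are distinct, (W1) and (W2) hold.

**Running time.** Given $\varphi$ with a path decomposition of width $p$, Lemma 6 produces in polynomial time a graph with a path decomposition of width at most $(\ell+d)p/b+O(1)$. This graph is a yes-instance of either variant exactly when $\varphi$ is satisfiable. The assumed algorithm therefore decides $\varphi$ in time $\gamma^p\cdot|\varphi|^{O(1)}$, where
$$\gamma=(c+1-\varepsilon)^{(\ell+d)/b}<2 .$$
Hence the pw-SETH fails. ∎

## 5 Lower Bound When $H$ Is Not a Block Graph

In this section $c=1$, and $[k]=\{1,\dots,k\}$.

**Lemma 9.** *Let $H$ be connected and not a block graph, and let $k$ be a positive multiple of $h$. There is a $\lfloor\log k!\rfloor$-bit wire $W$ with $|S|=(h-2)k$ and $|V(W)|=O(k^2)$.*

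*Proof.* A block that is not a clique contains a path $xzy$ with $x$ and $y$ non-adjacent. The block stays connected when $z$ is deleted, so this path extends to a cycle $\Gamma_0$ of $H$.

**Construction of the wire.** Take $k$ disjoint copies $A_1,\dots,A_k$ of $H-\{x,z,y\}$, vertices $z_1,\dots,z_k$, and vertices $x_{ij},y_{ij}$ for $i,j\in[k]$. For all $i$ and $j$, add the edges that turn $A_i\cup\{x_{ij},z_j,y_{ij}\}$ into a copy $H_{ij}$ of $H$, with $x_{ij},z_j,y_{ij}$ in the roles of $x,z,y$.

Let $L$ consist of the vertices $x_{ij}$, let $R$ consist of the vertices $y_{ij}$, and let $S$ be the rest. No edge joins $L$ to $R$, because $x$ and $y$ are non-adjacent. Identify the strings of length $\lfloor\log k!\rfloor$ with distinct permutations $\pi$ of $[k]$, and put
$$\lambda_\pi=\{x_{ij}: j\ne\pi(i)\},\qquad \rho_\pi=\{y_{ij}: j\ne\pi(i)\}.$$
Both sets have size $k(k-1)$, which is divisible by $h$. The copies $H_{i\pi(i)}$, for $i\in[k]$, show that (W1) holds.

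**Verification of (W2).** Suppose that $W-\lambda_\pi-\rho_\sigma$ has an $H$-partition $\mathcal P$. This graph consists of $z_1,\dots,z_k$ and the sets
$$F_i=A_i\cup\{x_{i\pi(i)},\,y_{i\sigma(i)}\}\qquad(i\in[k]).$$
Each $F_i$ has $h-1$ vertices, and there are no edges between different sets $F_i$. Thus $\mathcal P$ has $k$ members, and each of them, being connected, contains some $z_j$. It follows that *each member contains exactly one $z_j$*.

Now consider a cycle in a member of $\mathcal P$. It contains at most one vertex $z_j$. Its other vertices form a connected set, so they lie in a single $F_i$. Replacing each vertex by the vertex of $H$ whose role it plays is injective on $F_i\cup\{z_j\}$, and so turns the cycle into a cycle $\Gamma$ of $H$. Call $(i,\Gamma)$ the *type* of the cycle.

Two cycles of the same type $(i,\Gamma)$ have the same nonempty set of vertices in $F_i$. Hence they lie in the same member of $\mathcal P$. They then use the same $z_j$, if any, and so they are equal.

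If $H$ has $g$ cycles, then the members of $\mathcal P$ have $kg$ cycles in total, and there are exactly $kg$ possible types. Therefore *every type occurs*. For each $i$, the cycle of type $(i,\Gamma_0)$ contains a path $x_{i\pi(i)}\,z_j\,y_{i\sigma(i)}$ for some $j$. By construction, this forces $\pi(i)=j=\sigma(i)$. Hence $\pi=\sigma$. ∎

*Proof of Theorem 2.* **Connected patterns.** Suppose first that $H$ is connected, so that $(1,H)$ is admissible. Let $\varphi$ be given with a path decomposition of width $p$, where we may assume $p\ge2$. Apply Lemma 6 to the wire of Lemma 9 with $k=h\lceil p^{1/3}\rceil$. Here $b=\Theta(k\log k)=o(p)$. So in time $2^{o(p)}\cdot|\varphi|^{O(1)}$ we obtain an equivalent instance $G$ with a path decomposition of width
$$w=O\!\left(k\cdot\frac{p}{k\log k}+k^2\right)=O\!\left(\frac{p}{\log p}\right).$$
Since $w\log w=O(p)$, the assumed algorithm decides $\varphi$ in time $2^{o(p)}\cdot|\varphi|^{O(1)}$. Thus the pw-ETH fails, and with it the ETH.

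**Disconnected patterns.** Let $H_1$ be a component of $H$ that is not a block graph, and let $H_2$ be the rest of $H$. We reduce $H_1$-partition to $H$-partition. We may assume that the input $G$ has $t|V(H_1)|$ vertices for an integer $t$. Let $G'$ be the disjoint union of $G$ and $t$ copies of $H_2$. This increases the width by at most a constant, and an $H_1$-partition of $G$ gives an $H$-partition of $G'$.

For the converse, let $\nu(\cdot)$ denote the maximum number of vertex-disjoint copies of $H_1$ in a graph. As $H_1$ is connected, $\nu$ is additive over disjoint unions. An $H$-partition of $G'$ has $t$ members, so
$$\nu(G)+t\,\nu(H_2)=\nu(G')\ \ge\ t\,\nu(H)=t+t\,\nu(H_2).$$
Hence $\nu(G)\ge t$, which means that $G$ has an $H_1$-partition. The connected case now applies to $H_1$. ∎

## 6 Algorithm for Clique Packing

*Proof of Theorem 3.* Make the tree decomposition nice, with empty bags at the root and the leaves [1]. Assign each of the at most $n^d$ copies of $K_d$ to one node whose bag contains it.

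**States.** For a node $t$ with bag $B_t$, we compute a set of pairs $(f,i)$, where $f\colon B_t\to\{0,\dots,c\}$ and $0\le i\le cn$. A pair belongs to the set if some packing of $i$ cliques, all assigned to nodes in the subtree of $t$, covers each $v\in B_t$ exactly $f(v)$ times. The answer is the largest $i$ at the root.

**Update rules.** A leaf starts with the single pair $(\emptyset,0)$. An introduce node extends each $f$ by the value $0$, and a forget node restricts it. A join node forms all sums $(f_1+f_2,\,i_1+i_2)$ of one pair from each child.

We then process the cliques assigned to $t$, one at a time. For a clique $K$, we replace each pair $(f,i)$ by the pairs $(f+\mu\mathbf 1_K,\,i+\mu)$. Here $\mu$ ranges over $\{0,1\}$ for single-packings and over $\{0,\dots,c\}$ for multi-packings. Throughout, we discard a pair if its function exceeds $c$ anywhere.

These rules are correct because each clique is considered at exactly one node, and all cliques containing a vertex are considered before that vertex is forgotten.

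**Running time.** Every operation other than a join takes time $(c+1)^w\cdot n^{O(1)}$. For a join, read $f$ as the digits of an integer $e(f)$ in base $c+1$, and let $|f|$ be the sum of these digits. Represent the set of each child by the polynomial
$$\sum_{(f,i)}x^{e(f)}\,y^{|f|}\,z^{i}.$$
The degrees in $x$, $y$ and $z$ are $O((c+1)^w)$, $O(w)$ and $O(n)$. So the fast Fourier transform multiplies the two polynomials in time $(c+1)^w\cdot n^{O(1)}$.

Each carry in an addition lowers the digit sum by $c$. Hence $f_1+f_2\le c$ holds everywhere if and only if $e(f_1)+e(f_2)$ has digit sum $|f_1|+|f_2|$. The pairs we need are therefore given by those monomials $x^ey^sz^i$ of the product in which $e$ has digit sum $s$. ∎
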